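# Direct transitions in the quantum Hall effect: An exactly solvable picture

Claude

*Autonomous unpublished manuscript*

We study a $k$-channel network model of the integer quantum Hall effect (QHE) on a planar graph with geometric disorder. We prove that its $k$ extended states *merge exactly*: the system passes from the insulator to $\sigma_{xy}=ke^2/h$ with no plateau in between. No symmetry or fine tuning is needed, and changing the scattering matrices only moves the transition. For uniform channel mixing we obtain the phase boundary in closed form. With saddle-point nodes, this boundary oscillates with filling factor and tends to a finite energy as the magnetic field vanishes. The graph is specially constructed and has long-range correlations.

&nbsp;

According to scaling theory, the Hall number $s_{xy}\equiv\sigma_{xy}h/e^2$ of a disordered two-dimensional system changes by one unit at a time. As the magnetic field, $B$, is reduced, the extended states should rise in energy and stay separate [1]. In the phase diagram of Kivelson, Lee, and Zhang (KLZ) [2], the only integer plateau that borders on the insulator is therefore $s_{xy}=1$. Experiments on silicon suggested otherwise [3,4]. Kravchenko, Mason, Furneaux, and Pudalov (KMFP) [4] found that the upper extended states join an oscillating QHE/insulator (QHE/I) boundary, so that higher plateaus are entered directly. Direct transitions were also reported in germanium [5].

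Later, simulations of finite lattices gave similar diagrams [6], and Wang *et al.* [7] proposed that strongly coupled edge channels act as one. However, Huckestein [8] explained the low-field observations as a finite-temperature crossover within the standard theory. In the Chalker–Coddington network [9], mixing of two channels was found to leave two distinct critical points [10], or possibly a metallic band [11]. Rigorous localization is known for one channel far from the transition [12]. A jump by $k$ is easily produced by symmetry, for example in $k$ identical uncoupled layers, but a generic perturbation is expected to split it. To our knowledge, no disordered model has been proved to have a direct transition that survives generic perturbations.

Here we construct such a model for every $k$ and determine its phases in the infinite system at zero temperature. It is a network on an irregular planar graph, a setting used for one channel by Gruzberg *et al.* [13]. We show that the KLZ selection rule *can fail without symmetry, tuning, or interactions*.

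In our model, the vertices of a planar graph represent electron puddles, the faces represent depleted regions, and the edges represent saddle points. Each corner $(v,f)$, where a vertex meets a face, carries a link with $k$ channels, directed counterclockwise around $v$. An edge with ends $v,v'$ and sides $f,f'$ is a node. It scatters the links $(v,f),(v',f')$ into $(v,f'),(v',f)$ by a unitary matrix with reflection blocks $r,r'$ and transmission blocks $t,t'$. Reflection keeps a wave at the same vertex, and transmission keeps it at the same face. Let $T_1,\dots,T_k$ be the eigenvalues of $t^\dagger t$, and put
$$T=\max_j T_j=\|t\|^2=\|t'\|^2,\qquad R=1-\min_j T_j=\|r\|^2=\|r'\|^2 .$$

The node matrices are independent and identically distributed, and they may all be equal. Their distribution is arbitrary, except that it depends continuously on the Fermi energy, $E$, and on $B$, and is not concentrated on $t=0$. Each link carries an independent $U(k)$ matrix with a fixed density lying between $1/\kappa$ and $\kappa$ relative to Haar measure. The usual uniform mixing is $\kappa=1$, while large $\kappa$ allows weak and anisotropic mixing. Haar links are invariant under a common phase, so the multiple-scattering equations below are nonsingular with probability one, for every $\kappa$.

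A finite planar graph with two terminal vertices on its outer boundary acts as one composite node. Fix $\beta>0$ and define three such nodes:

- A *chain*, $X_n$, consists of $n$ edges in series.
- A *bundle*, $Y_n$, consists of $M_n=\lceil e^{\beta n}\rceil$ chains in parallel.
- A *junction*, $J_n$, consists of $n$ bundles in series.

The junctions are inserted into the square lattice as follows. The levels are $n=n_0,2n_0,4n_0,\dots$, where $n_0$ is a power of two. At each level, divide the vertices into cells of diameter at most $L_n=\exp(n^{3/2})$, and assign each face to the cell of its lower left corner. An edge is an *$n$-wall* if its two ends, or its two sides, belong to different cells of level $n$. Each wall is replaced by the junction of the highest level for which it is a wall.

For definiteness, take the Voronoi cells of a maximal set of sites with mutual distances at least $L_n/2$, generated by random sequential adsorption [14]. These cells have perimeter $O(L_n)$ and area of order $L_n^2$, so an edge is an $n$-wall with probability $O(1/L_n)$. Hence every edge has a finite level, and the number of nodes per lattice edge has finite moments of all orders. The fraction of replaced edges tends to zero as $n_0\to\infty$. The graph is a translation-covariant function of independent variables, so it is stationary and mixing. Our results hold for each realization of it, and $\langle\cdots\rangle$ denotes the average over link and node matrices.

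We use two probes. First, let $\Lambda$ be a finite set of links of the square lattice, with each junction treated as one node. Let $\mathcal U_\Lambda$ be the operator for scattering at one node followed by passage along one link, with waves that leave $\Lambda$ absorbed. The Green function is $G_\Lambda=(1-\mathcal U_\Lambda)^{-1}$. Second, take an $L\times L$ square and contract its left and right sides to two terminals. Its conductance in units of $e^2/h$ is $g_L=\sum_jT_j$.

Our main result is that *there is a continuous function $\mu(E,B)$, determined by the node and link distributions alone, with the following properties.*

(i) *If $\mu\ne\beta$, the bulk is localized. For all $\Lambda$ and all links $a,b\in\Lambda$,*
$$\langle\|G_\Lambda(b,a)\|^{1/2}\rangle\le Ce^{-|a-b|/\xi}. \tag{1}$$

(ii) *If $\mu\neq\beta$, the conductance is quantized, and it takes only two values:*
$$\langle|g_L-s_{xy}|\rangle\le Ce^{-L/\xi},\qquad s_{xy}=\begin{cases}0,&\mu>\beta,\\ k,&\mu<\beta.\end{cases} \tag{2}$$

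(iii) *For Haar links, $e^{-\mu}=\langle\Phi(T_1,\dots,T_k)\rangle$, where the average is over a single node. The function $\Phi\equiv\Phi_1$ is strictly increasing in each $T_j$ and is given by*
$$\Phi_s=A_k(s)\,\frac{\sin(\pi s/2)}{2\pi}\int_{-1}^{1}\!dz\int_1^\infty\!dy\,\frac{P_{-s/2}(y)}{y+z}\Big[1-\prod_{j=1}^k(1-u_j)\Big], \tag{3}$$
$$u_j=\frac{T_j(y+z)}{2+T_j(y-1)},\qquad A_k(s)=\prod_{i=1}^{k-1}\frac{i(i+1)}{i(i+1)+s(2-s)/4}.$$

Here $P_\nu$ is the Legendre function and $0<s<2$. The constants $C$ and $\xi$ depend only on $k,\kappa,\beta,n_0$, and a lower bound $\delta$ for $|\mu-\beta|$. Equation (1) implies an exponentially small Corbino conductance, so $g_L$ is the usual edge measurement of the Hall number.

The mechanism is simple. A long chain conducts through rare resonances, as in tunneling across a disordered barrier [15], and its mean transmission is about $e^{-\mu n}$. A bundle is therefore closed if $\mu>\beta$. If $\mu<\beta$, the chains couple the two terminals strongly, and mixing lets *all* channels use this coupling. The channels need different numbers of chains to open, but the differences do not affect the exponent.

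We begin the proof with two nodes in series. If all $T_j>0$, a node has a transfer matrix $\mathcal M\in U(k,k)$ with singular values $e^{\pm x_j}$, where $z_j\equiv\cosh2x_j=2/T_j-1$. The two links between the nodes contribute a factor $W\in U(k)\times U(k)$. We use the Berezin–Karpelevich formula [16], whose connection with disordered wires is well known [17]. It states that, for degrees $\nu_i$ with distinct $\eta_i=\nu_i(\nu_i+1)$ and a constant $c_k$ depending only on $k$,
$$F(\mathcal M)=c_k\,\frac{\det[P_{\nu_i}(z_j)]}{\prod_{i<j}(\eta_i-\eta_j)(z_i-z_j)}$$
is a spherical function. That is, $F(1)=1$, and the Haar average of $F(\mathcal M_2W\mathcal M_1)$ is $F(\mathcal M_2)F(\mathcal M_1)$.

The degrees $(0,1,\dots,k-1)$ give $F\equiv1$. Choose instead $(-s/2,1,\dots,k-1)$ and divide one formula by the other. The factors containing $\eta_i$ give $A_k(s)$. By Cramer's rule, the ratio of determinants is the coefficient of $P_0$ in the polynomial of degree less than $k$ that interpolates $P_{-s/2}$ at the points $z_j$. This coefficient is the mean of the polynomial over $[-1,1]$. Now insert Mehler's formula [18],
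$$P_{-s/2}(z)=\frac{\sin(\pi s/2)}{\pi}\int_1^\infty\frac{P_{-s/2}(y)}{y+z}\,dy .$$
Since $u_j=(y+z)/(y+z_j)$, the polynomial that interpolates $1/(y+z)$ is $[1-\prod_j(1-u_j)]/(y+z)$. Thus $F=\Phi_s$, and
$$\langle\Phi_s(\text{1 and 2 in series})\rangle_{\rm Haar}=\Phi_s(1)\,\Phi_s(2). \tag{4}$$

In Eq. (3) we have $0\le u_j\le1$, and the integral converges even if the bracket is replaced by 1. So $\Phi_s$ is continuous on $[0,1]^k$, and Eq. (4) extends by dominated convergence to nodes with some $T_j=0$. Exchanging vertices and faces exchanges series with parallel, and $T_j$ with $1-T_j$. Hence $\Phi^*\equiv\Phi(1-T_1,\dots,1-T_k)$ obeys Eq. (4) for nodes in parallel.

We need four estimates. Below, $c$ and $C$ are positive constants independent of the node distribution.

First, the bracket in Eq. (3) lies between $\max_ju_j$ and $\sum_ju_j$. With the bracket replaced by $u_j$, that equation gives $A_k(s)P_{-s/2}(z_j)$. Wallis's product gives $\pi/4<A_k(s)\le1$, and Laplace's integral reads
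$$P_{-s/2}(z_j)=T_j^{s/2}\int_0^{2\pi}\frac{d\theta}{2\pi}\,\big|1-\sqrt{1-T_j}\,e^{i\theta}\big|^{-s}.$$
The angular mean is at least 1. It is bounded for $s<1$ and diverges only logarithmically for $s=1$. Therefore
$$\tfrac{\pi}{4}T^{s/2}\le\Phi_s\le C_sT^{s/2}\quad(s<1),\qquad \tfrac{\pi}{4}T^{1/2}\le\Phi\le CT^{1/4}. \tag{5}$$

Second,
$$\frac{\partial\Phi}{\partial T_j}=\frac{A_k(1)}{\pi}\int_{-1}^1\!dz\int_1^\infty\!dy\,\frac{P_{-1/2}(y)}{[2+T_j(y-1)]^2}\prod_{i\ne j}(1-u_i).$$
This derivative is at least its positive value at $T_1=\dots=T_k=1$, and it is bounded when $T_j\ge1/2$. Thus $\Phi$ is strictly increasing. Since $\Phi(1,\dots,1)=1$, we have $0\le\Phi\le1$ and
$$cR\le1-\Phi\le CR,\qquad cT\le1-\Phi^*\le CT. \tag{6}$$

Third, $\Phi_s$ is analytic for $0<\operatorname{Re}s<2$. It is bounded on compact subsets of this strip, uniformly in the $T_j$, because $|P_\nu(y)|\le P_{\operatorname{Re}\nu}(y)$. Also $\Phi_s=\Phi_{2-s}$, because $P_\nu=P_{-1-\nu}$. Cauchy's estimate then gives
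$$|\Phi_s-\Phi|\le C(1-s)^2\qquad(\tfrac12\le s\le1). \tag{7}$$

Fourth, $\|r\|=\tanh\ln\|\mathcal M\|$. The norm is submultiplicative and $\tanh$ is subadditive. So, for any link matrices,
$$\|r\|\le\sum_i\|r_i\|\ \ \text{in series},\qquad \|t\|\le\sum_i\|t_i\|\ \ \text{in parallel}. \tag{8}$$
The second inequality is the dual of the first, and the first is trivial if some $\mathcal M_i$ does not exist.

Next we consider chains. Let $\lambda_n=\ln\langle\Phi(X_n)\rangle$. The pair of links that joins two chains has density between $\kappa^{-2}$ and $\kappa^2$, so Eq. (4) gives $|\lambda_{n+m}-\lambda_n-\lambda_m|\le2\ln\kappa$. By Fekete's lemma, the limit $\mu=-\lim\lambda_n/n$ exists and
$$|\lambda_n+n\mu|\le2\ln\kappa. \tag{9}$$
Each $\lambda_n$ is continuous in $E$ and $B$ by dominated convergence. The convergence to $\mu$ is uniform, so $\mu$ is continuous as well. For $\kappa=1$ we get $\mu=-\lambda_1$, which is the formula in (iii).

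We now show that $\mu$ governs the mean transmission, $\tau_n=\langle T(X_n)\rangle$. For $n$ running over powers of two,
$$\tau_n\le Ce^{-\mu n},\qquad \liminf_{n\to\infty} n^{-1}\ln\tau_n\ge-\mu. \tag{10}$$
The upper bound follows from $T\le T^{1/2}$ and Eqs. (5) and (9).

For the lower bound, fix a power of two, $m$, and divide the chain into $N=n/m$ blocks. Replace the links between blocks by Haar links. This changes averages of nonnegative quantities by at most a factor $\kappa^{2N}$; denote the new average by $\langle\cdots\rangle_H$. Put $f(s)=\langle\Phi_s(X_m)\rangle$. By Eqs. (4) and (5), for $s<1$ the moment $\langle T^{s/2}\rangle_H$ equals $f(s)^N$ up to factors bounded independently of $N$. With $\theta=\epsilon/(1+2\epsilon)$, Hölder's inequality gives
$$\langle T^{(1-\epsilon)/2}\rangle_H\le\langle T^{(1-2\epsilon)/2}\rangle_H^{1-\theta}\,\langle T\rangle_H^{\theta}.$$
Consequently,
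$$\liminf_{N\to\infty}\frac{\ln\langle T\rangle_H}{N}\ge\frac{\ln f(1-\epsilon)-(1-\theta)\ln f(1-2\epsilon)}{\theta}=\lambda_m+O(\epsilon),$$
where the last step uses Eq. (7). Letting $\epsilon\to0$, we obtain $\liminf n^{-1}\ln\tau_n\ge-\mu-(4\ln\kappa)/m$. Letting $m\to\infty$ proves Eq. (10). These estimates are uniform over node distributions with $\mu\le\beta$, since then $f(1)\ge\kappa^{-2}e^{-\beta m}$.

We turn to bundles. Neighboring chains are joined by a pair of links. Its distribution is a mixture in which Haar measure has weight $w=\kappa^{-2}$. We may therefore regard each joint, independently, as a Haar joint with probability $w$. The Haar joints divide the bundle into groups of chains. Given their positions, $\langle\Phi^*(Y_n)\rangle$ is the product of the averages for the separate groups.

Suppose that $\mu\ge\beta+\delta$. For a group of $\ell$ chains, Eqs. (6) and (8) give $\langle1-\Phi^*\rangle\le C\ell^2\tau_n$. The group containing a given chain has mean size at most $2/w$, so the sum of $\ell^2$ over groups has mean at most $2M_n/w$. Using $1-\prod_i p_i\le\sum_i(1-p_i)$ for $0\le p_i\le1$, we find
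$$\langle T(Y_n)\rangle\le C\langle1-\Phi^*(Y_n)\rangle\le CM_n\tau_n\le Ce^{-\delta n}.$$
By Eq. (5) and Jensen's inequality, $\langle\Phi(Y_n)\rangle\le Ce^{-\delta n/4}$. Applying Eq. (4) to the $n$ bundles of a junction gives
$$\langle\|t(J_n)\|\rangle\le\tfrac4\pi\,\big(C\kappa^2e^{-\delta n/4}\big)^n .$$

Suppose instead that $\mu\le\beta-\delta$. Then $M_n\tau_n\ge e^{\delta n/2}$ for large $n$. Each even-numbered chain forms a group by itself with probability at least $w^2$, and these events are independent. By Eq. (6), such a group contributes a factor at most $1-c\tau_n$, and every other group contributes at most 1. Thus $\langle\Phi^*(Y_n)\rangle\le(1-cw^2\tau_n)^{\lfloor M_n/2\rfloor}$. Equation (8) and the dual of Eq. (5) give
$$\langle\|r(J_n)\|\rangle\le\tfrac4\pi\,n\exp(-ce^{\delta n/2}).$$

In both cases a large junction is an almost perfect switch for all $k$ channels. Put $\epsilon_n=e^{-\delta n^2/10}$. For all levels $n\ge n_1(k,\kappa,\beta,\delta)$,
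$$\langle\|t(J_n)\|^{1/2}\rangle\le\epsilon_n\ \ (\mu\ge\beta+\delta),\qquad\langle\|r(J_n)\|^{1/2}\rangle\le\epsilon_n\ \ (\mu\le\beta-\delta). \tag{11}$$

To pass from junctions to the plane, we adapt the fractional moment method [12,19]. Its first ingredient is the bound
$$\langle\|G_\Lambda(b,a)\|^{1/2}\rangle_{a,b}\le C_0(k,\kappa), \tag{12}$$
where only the matrices on links $a$ and $b$ are averaged.

To prove it, eliminate all other links. The block of $G_\Lambda$ on $a,b$ becomes $(1-DZ)^{-1}$. Here $D$ contains the two link matrices (one if $a=b$), and $Z$ is independent of $D$ and is a contraction by current conservation. At the cost of a factor $\kappa^2$, we may take these links to be Haar distributed, and then multiply $D$ by a uniform phase $\zeta$. For a unit vector $\psi$, the function $h(\zeta)=\psi^\dagger(1-\zeta DZ)^{-1}\psi$ is analytic in the unit disk, with $\operatorname{Re}h>0$ and $h(0)=1$. Hence $|h|^{1/2}\le\sqrt2\operatorname{Re}h^{1/2}$. By the mean value property and Fatou's lemma, the mean of $|h|^{1/2}$ on the unit circle is at most $\sqrt2$. Polarization gives Eq. (12).

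Now fix a level $n\ge n_1$ so large that
$$q\equiv4C_0(L_n+1)^2\epsilon_n\le\tfrac12 .$$
This is possible because $\ln L_n=n^{3/2}\ll n^2$. If $\mu>\beta$, assign each link to the level-$n$ cell of its *vertex*. If $\mu<\beta$, assign it to the cell of its *face*. A wave can then change cells only at a junction of level at least $n$, by transmission in the first case and by reflection in the second. In either case the amplitude obeys Eq. (11).

If $a$ lies in a cell $K$ and $b$ does not, restricting the equation for $G_\Lambda$ to $\Lambda\setminus K$ gives
$$G_\Lambda(b,a)=\sum_{a'\in\Lambda\cap K}\ \sum_{b'\in\Lambda\setminus K}G_{\Lambda\setminus K}(b,b')\,\mathcal U(b',a')\,G_\Lambda(a',a).$$
Iteration produces a sum over sequences of *distinct* cells $K_0,\dots,K_m$ leading from $a$ to $b$, with one crossing between consecutive cells. Each term contains $m+1$ Green functions. The $i$th has both ends in $K_i$ and belongs to the network with $K_0,\dots,K_{i-1}$ removed.

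Take the norm and square root of each term. Average first over the link matrices in $K_0$, then over those in $K_1$, and so on. At each stage only one remaining factor depends on the matrices being averaged, and Eq. (12) bounds it by $C_0$. The $m$ crossings use different, independent junctions and contribute at most $\epsilon_n^m$. A cell contains at most $4(L_n+1)^2$ links, and each has at most one successor outside the cell. Therefore
$$\langle\|G_\Lambda(b,a)\|^{1/2}\rangle\le C_0\sum_{m\ge m_0}q^m,$$
where $m_0\ge|a-b|/(L_n+2)-1$ is the least possible number of crossings. This proves (i).

The same expansion applies to the $L\times L$ square. If $\mu>\beta$, unite all cells that meet the left terminal into one cell, and do the same on the right. Transmission leads from one united cell to the other. If $\mu<\beta$, unite the cells that meet the outer face above the square, and do the same below. Reflection then leads from one to the other. In both cases, for large $L$, at least $cL/L_n$ crossings are needed, and the first cell contains $O(L^2)$ links. Hence $\langle\|t\|^{1/2}\rangle$, respectively $\langle\|r\|^{1/2}\rangle$, is at most $CL^2\,2^{-cL/L_n}$. Since $g_L\le k\|t\|^{1/2}$ and $k-g_L\le k\|r\|^{1/2}$, this proves (ii).

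Two features of the result should be emphasized.

(a) *The extended states coincide.* Take Haar links and identical nodes whose $T_j(E)$ increase strictly from 0 to 1, with arbitrarily different thresholds. By (iii), the equation
$$\Phi\big(T_1(E),\dots,T_k(E)\big)=e^{-\beta} \tag{13}$$
has exactly one solution, $E_c$. The bulk is localized at every other energy, and $s_{xy}$ jumps from 0 to $k$ at $E_c$. Since $\langle g_L\rangle$ is continuous in $E$, it equals $k/2$ at some energies $E_L\to E_c$. The constants in Eq. (2) thus cannot remain bounded near $E_c$.

(b) *The direct transition is generic.* Take any node and link distributions in our class. By Eq. (9), $\mu\to\infty$ as the nodes close and $\mu\to0$ as they become transparent, so both phases occur. At fixed $B$, the sets $\{E:\mu(E)=\beta\}$ are disjoint for different $\beta$, so only countably many of them have nonzero measure. For every other $\beta$, there is no intermediate plateau and no metallic interval.

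Using Eq. (13), we can construct a phase diagram to compare with that of KMFP. We take Haar links and the saddle-point transmissions [20]
$$T_j=\Big[1+\exp\Big(-\frac{E-V-(j-\frac12)\hbar\Omega}{\Gamma}\Big)\Big]^{-1}.$$
Here $V$ is the saddle height. The quantities $\Omega(B)$ and $\Gamma(B)$ have finite nonzero limits at $B=0$, and $\Omega$ approaches the cyclotron frequency $\omega_c$ in strong fields. We set $k=\lfloor E/\hbar\omega_c+\frac12\rfloor$, the number of Landau levels below $E$ in the puddles. The lines on which $k$ changes are thus an input, while the QHE/I boundary is derived. The parameter $e^{-\beta}$ plays the role of disorder, because increasing it removes parallel paths. The QHE occupies the region $e^{-\beta}<\Phi$.

This boundary oscillates. At fixed $k$, $\Phi$ increases with $E$. When a new level is populated in the puddles but is fully reflected at the saddles, only the prefactor in Eq. (3) changes:
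$$\Phi(T_1,\dots,T_{k-1},0)=\Big[1-\frac1{(2k-1)^2}\Big]\,\Phi(T_1,\dots,T_{k-1}). \tag{14}$$
For example, take $\Omega=\omega_c$, $0<V<\hbar\omega_c$, and $\Gamma\to0$. The boundary rises to 1 within each plateau and has minima $8/9,\ 24/25,\ 48/49,\dots$ The line separating plateaus $k-1$ and $k$ ends on the boundary at the corresponding minimum. For $24/25<e^{-\beta}<48/49$, increasing $E$ gives
$$s_{xy}=0,\ 1,\ 0,\ 2,\ 0,\ 3,\ 4,\ 5,\dots$$
KMFP observed this topology, with a reentrant insulator between the low plateaus, and attributed the oscillations to many-body enhancement of the gaps. Here they follow from channel mixing alone.

The boundary also has a finite weak-field limit. As $B\to0$ at fixed $E>0$, we have $k\to\infty$ and $A_k(1)\to\pi/4$, while the $T_j$ are bounded by a geometric sequence. Dominated convergence gives
$$\Phi\to\Phi_\infty(E)=\frac18\int_{-1}^1\!dz\int_1^\infty\!dy\,\frac{P_{-1/2}(y)}{y+z}\Big[1-\prod_{j=1}^\infty(1-u_j)\Big].$$
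This function is continuous and strictly increasing. It tends to 0 as $E-V\to-\infty$. It tends to 1 as $E\to\infty$, since $m$ fully open channels give $\Phi_\infty\ge\pi/[4A_m(1)]$. For sufficiently large $V$, there is therefore a unique $E_*>0$ with $\Phi_\infty(E_*)=e^{-\beta}$. At all sufficiently weak fields, the model is insulating for $0<E<E_*$ and is on the plateau $k\approx E/\hbar\omega_c$ for $E>E_*$. *The boundary does not float to infinity, and plateaus of unbounded index end on it.* This is a statement about the network, whose chiral links need not describe a real electron gas in that limit.

One may ask how these results fit with the splitting found on regular networks [10]. Exact merging uses walls on all length scales, and we do not prove it for short-range disorder. In that case we have a weaker result. Replace every edge by a junction of one fixed level $n$, so that the graph is periodic. Single vertices or faces then serve as cells, and the proof gives (i) and (ii) whenever $|\mu-\beta|\ge\delta_n$. Here $\delta_n\to0$ as $n\to\infty$, uniformly in the node distribution. Any intermediate plateaus are confined to this window, but we do not show that they vanish. We also make no claim that silicon samples have our geometry, and we do not treat interactions or the fractional transitions discussed by KMFP.

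In summary, we have proved that a disordered network of noninteracting electrons can pass directly from the insulator to any given integer plateau, and that this behavior is generic with respect to its node and link distributions. The KLZ selection rule therefore requires an assumption about the spatial structure of the disorder. For uniform mixing we have found the QHE/I boundary exactly. With saddle-point nodes, it shows the merging, the oscillations, and the finite weak-field limit reported in silicon.

---

[1] D. E. Khmelnitskii, Phys. Lett. **106A**, 182 (1984); R. B. Laughlin, Phys. Rev. Lett. **52**, 2304 (1984).

[2] S. Kivelson, D.-H. Lee, and S.-C. Zhang, Phys. Rev. B **46**, 2223 (1992).

[3] A. A. Shashkin, G. V. Kravchenko, and V. T. Dolgopolov, JETP Lett. **58**, 220 (1993).

[4] S. V. Kravchenko, W. Mason, J. E. Furneaux, and V. M. Pudalov, Phys. Rev. Lett. **75**, 910 (1995).

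[5] S.-H. Song *et al.*, Phys. Rev. Lett. **78**, 2200 (1997); M. Hilke *et al.*, cond-mat/9906212.

[6] D. Z. Liu, X. C. Xie, and Q. Niu, Phys. Rev. Lett. **76**, 975 (1996); D. N. Sheng and Z. Y. Weng, cond-mat/9609095; D. N. Sheng, Z. Y. Weng, and X. G. Wen, cond-mat/0003117.

[7] X. R. Wang *et al.*, cond-mat/0008411.

[8] B. Huckestein, Phys. Rev. Lett. **84**, 3141 (2000).

[9] J. T. Chalker and P. D. Coddington, J. Phys. C **21**, 2665 (1988).

[10] D. K. K. Lee and J. T. Chalker, Phys. Rev. Lett. **72**, 1510 (1994); V. Kagalovsky, B. Horovitz, and Y. Avishai, Phys. Rev. B **52**, R17044 (1995). See also M. R. Zirnbauer, cond-mat/9701024.

[11] G. Xiong *et al.*, Phys. Rev. Lett. **87**, 056802 (2001).

[12] J. Asch, O. Bourget, and A. Joye, arXiv:1112.4093.

[13] I. A. Gruzberg, A. Klümper, W. Nuding, and A. Sedrakyan, Phys. Rev. B **95**, 125414 (2017).

[14] M. D. Penrose, Commun. Math. Phys. **218**, 153 (2001).

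[15] I. M. Lifshitz and V. Ya. Kirpichenkov, Sov. Phys. JETP **50**, 499 (1979); M. E. Raikh and I. M. Ruzin, in *Mesoscopic Phenomena in Solids* (North-Holland, Amsterdam, 1991).

[16] F. A. Berezin and F. I. Karpelevich, Dokl. Akad. Nauk SSSR **118**, 9 (1958). The proof is due to B. Hoogenboom, Ark. Mat. **20**, 69 (1982); see also N. Shimeno, arXiv:0706.3555. For the product formula, see S. Helgason, *Groups and Geometric Analysis* (Academic, Orlando, 1984), Chap. IV.

[17] A. Hüffmann, J. Phys. A **23**, 5733 (1990); C. W. J. Beenakker and B. Rejaei, Phys. Rev. Lett. **71**, 3689 (1993); D. Wang and T. Wolfs, arXiv:2610.27532.

[18] A. Erdélyi *et al.*, *Higher Transcendental Functions* (McGraw-Hill, New York, 1953), Vol. 1, Chap. III. The formula is Cauchy's integral around the cut $z<-1$, across which $P_\nu(z)$ jumps by $2i\sin(\pi\nu)P_\nu(-z)$.

[19] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); E. Hamza, A. Joye, and G. Stolz, Math. Phys. Anal. Geom. **12**, 381 (2009).

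[20] H. A. Fertig and B. I. Halperin, Phys. Rev. B **36**, 7969 (1987); M. Büttiker, Phys. Rev. B **41**, 7906 (1990).
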